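\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{bern}{Bernstein's Theorem}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\newt}{\mathrm{Newt}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{\hfill$\diamond$}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Counting Trinomial Curve Intersections\\ by Comparing Two Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a half-page proof of the theorem of Li, Rojas, and Wang that two bivariate trinomials have at most $5$ isolated common roots in the positive quadrant. Real exponents and degenerate roots are allowed. The proof applies Rolle's Theorem twice and ends with the formula for the product of the roots of a cubic. It needs no perturbation and no cases according to the signs of the exponents. We also check by hand that $5$ is attained, and prove the three extensions that accompany the original theorem.
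\end{abstract}

\section{Introduction}
By Descartes' Rule of Signs, a trinomial in one variable has at most $2$ positive roots. Kushnirenko's conjectural extension of this rule predicted at most $4$ non-degenerate positive roots for two trinomials in two variables. Haas found a pair with $5$ \cite{haas}, and Li, Rojas, and Wang then proved that $5$ is the maximum \cite{lrw}.

Several short arguments give an upper bound of $6$. The difficulty lies in excluding the sixth root, and here we do so in a few lines. A sixth root would produce two cubics with the same leading coefficient and the same constant term, each with three positive roots, and with every root of one smaller than every root of the other. This cannot happen, because the two products of roots are equal.

\subsection{The Main Theorem}
\begin{nota}
An {\bf $n$-variate $m$-nomial} $f$ is a sum of $m$ {\bf monomial terms} $cx^a=cx_1^{a_1}\cdots x_n^{a_n}$, with nonzero real coefficients $c$ and distinct exponents $a\in\R^n$. These exponents form the {\bf support} of $f$, and their convex hull is $\newt(f)$. A system $F=(f_1,\ldots,f_k)$ has {\bf type} $(m_1,\ldots,m_k)$ if each $f_i$ is an $m_i$-nomial. Its {\bf roots} are the points of its zero set $Z_+(F)$ in the open positive orthant $\R^n_+$. A root is {\bf isolated} if it lies on no nontrivial arc of roots, and {\bf non-degenerate} if the Jacobian of $F$ has full rank there. We call $Z_+(F)$ {\bf smooth} if all its points are non-degenerate. Areas are scaled to give the unit square area $2$. \dia
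\end{nota}

\begin{dfn}
We write $\cN(m_1,m_2)$ and $\cN'(m_1,m_2)$ for the largest numbers of isolated roots and of non-degenerate roots, respectively, of a bivariate system of type $(m_1,m_2)$. \dia
\end{dfn}

Non-degenerate roots of such a system are isolated, so $\cN'\leq\cN$. The following is \cite[Thm.\ 1]{lrw}, with the bound in part (c) lowered by $1$.

\begin{thm}\label{thm:main}
$\cN'(3,3)=\cN(3,3)=5$. In addition:
\begin{itemize}
\item[{\bf (a)}] If $m\geq 4$ then $\cN'(3,m)=\cN(3,m)\leq 2^m-2$.
\item[{\bf (b)}] Let $F=(f_1,\ldots,f_n)$ be an $n$-variate system in which $f_n$ is an $m$-nomial. Suppose that the supports of $f_1,\ldots,f_{n-1}$ can be translated into a single set of $n+1$ points, and that $Z_+(f_1,\ldots,f_{n-1})$ is smooth. Then $F$ has at most $n+n^2+\cdots+n^{m-1}$ isolated roots. Among such systems of a given type, the largest numbers of isolated and of non-degenerate roots agree.
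\item[{\bf (c)}] Let $f_1(x,y)$ have at most three terms, let $S_1,S_2$ be monomials in $x,y$ with real exponents, and let $p$ be a real bivariate polynomial of degree $D$ with $Z_+(p)$ smooth. Then $(f_1,p(S_1,S_2))$ has at most $4\area(\newt(p))+2D$ isolated roots.
\end{itemize}
\end{thm}

Our simplification concerns the first assertion, which is the principal result of \cite{lrw}. Parts (a)--(c) are independent of it, and we include their proofs so that the whole theorem is covered. The new argument also recovers the restriction that \cite[Cor.\ 1]{lrw} places on systems with five roots.

\begin{cor}\label{cor:hex}
If a bivariate system of type $(3,3)$ has five isolated roots, then its Newton polygons are triangles and no edge of one is parallel to an edge of the other. In particular, their Minkowski sum is a hexagon.
\end{cor}

\begin{rem}
In \cite{lrw}, the bound of part (c) is followed by a parenthetical ``$\leq 6D+1$''. That inequality requires $\area(\newt(p))\leq D$, and $6D+1$ is not a valid bound in general. To see this, take $f_1=x+y-1$ and $(S_1,S_2)=(x,x^{\sqrt2})$. The $66$ monomials of degree $\leq 10$ in $S_1,S_2$ are distinct powers of $x$, so some nonzero combination $p$ of them vanishes at $65>61$ prescribed points of $(0,1)$. These zeros are simple by Descartes' Rule, so they survive a perturbation making $Z_+(p)$ smooth. \dia
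\end{rem}

\subsection{Earlier Proofs and Related Results}
The original proof reduces the system to a function
\[ At^a(1-t)^b+Bt^c(1-t)^d-1 \]
on $(0,1)$. It obtains the bound $6$ from Rolle's Theorem, in the spirit of Khovanskii's theory of fewnomials \cite{kho}. It then lowers $6$ to $5$ by treating eight sign patterns of $(a,b,c,d)$, with the help of five lemmata and further subcases. We keep the reduction and replace the rest.

Koiran, Portier, and Tavenas used Wronskians to obtain a bound cubic in $m$ for systems of type $(3,m)$ \cite{kpt}. M\"uller and Regensburger refined this method and gave a much shorter proof of the bound $5$ \cite{mr}. Theirs is the simplest earlier proof known to us, and the closest to ours. It works with the successive Wronskians of the three terms above, and needs an additional argument because the general Wronskian estimate gives only $6$. El Hilany \cite{elh}, and El Hilany and Tavenas \cite{et}, obtain $5$ from a more general theorem on the equation $t^\alpha(1-t)^\beta P(t)/Q(t)=1$, which they prove with dessins d'enfant.

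The two auxiliary functions in our proof are therefore not new. Our $h$ is the logarithm of a quotient of the kind studied in \cite{elh,et}, and our cubic $K$ is the third Wronskian of \cite{mr} up to a non-vanishing factor. What appears to be new is the way the sixth root is excluded: we write $K$ as a product of three linear factors plus a multiple of $t(1-t)$, and compare products of roots. No theorem on Wronskians is used, and $K$ is never expanded or differentiated.

\subsection{Plan of the Proofs and Limits of the Method}
Section \ref{sec:back} contains the standard reduction, and Section \ref{sec:five} proves $\cN'(3,3)=\cN(3,3)=5$. A reader interested only in two trinomials can stop there. Section \ref{sec:ab} proves parts (a) and (b) by a streamlined form of the recursion in \cite{lrw}. Section \ref{sec:c} proves part (c) by repeating the two Rolle steps of Section \ref{sec:five} on an algebraic curve.

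Our method depends on the fact that one differentiation leaves only two terms, whose quotient has a rational logarithmic derivative. This already fails for type $(3,4)$, and we do not improve the bounds of \cite{et} for $m\geq4$.

\section{Collinear Supports and a Normal Form}\label{sec:back}
An analytic function on an open interval either vanishes identically or has only isolated zeros, each of finite multiplicity. We use two classical facts, both valid with multiplicities.
\begin{itemize}
\item {\bf Rolle's Theorem:} If such a function has at least $k$ zeros, then its derivative has at least $k-1$.
\item {\bf Descartes' Rule:} A univariate $m$-nomial has at most $m-1$ positive zeros. (Divide by one term, differentiate, and use induction.)
\end{itemize}

Any $n$ monomial terms with positive coefficients and linearly independent exponents can serve as coordinates on $\R^n_+$, since the substitution is an invertible affine map in logarithmic coordinates. Such a change preserves isolated roots, non-degenerate roots, numbers of terms, signs of coefficients, and dimensions of Newton polytopes.

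\begin{lemma}\label{lem:normal}
Let $f_1\neq0$ and $f_2$ be bivariate, with at most $3$ and at most $m\geq1$ terms respectively.
\begin{enumerate}
\item If $\newt(f_1)$ is not a triangle, then $(f_1,f_2)$ has at most $2(m-1)$ isolated roots.
\item If $\newt(f_1)$ is a triangle and $Z_+(f_1)\neq\emptyset$, then $f_1$ is a monomial term times $u+v-1$, where $u$ and $v$ are monomial terms with positive coefficients and independent exponents.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), after dividing by a monomial and changing coordinates, $f_1$ depends on $x$ alone. By Descartes' Rule, $Z_+(f_1)$ consists of at most two vertical rays, and $f_2$ has at most $m-1$ isolated zeros on each. In (2), one term of $f_1$ has sign opposite to the other two, and we divide by the negative of that term.
\end{proof}

\section{Two Intervals and Two Cubics: Proving that $\cN'(3,3)=\cN(3,3)=5$}\label{sec:five}
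Consider a system of type $(3,3)$ with more than four isolated roots. By Lemma \ref{lem:normal}, applied to each equation, we can write it in suitable coordinates as
\[ x+y=1,\qquad Ax^ay^b+Bx^cy^d=1, \]
where $A,B>0$ and $\Delta:=ad-bc\neq0$. After exchanging the two terms of the second equation if necessary, $\Delta>0$. The roots are the points $(t,1-t)$ for which $t\in(0,1)$ is a zero of
\[ f:=U+V-1,\qquad U:=At^a(1-t)^b,\qquad V:=Bt^c(1-t)^d. \]
The Jacobian determinant at such a root is $-f'(t)$, so non-degenerate roots correspond to simple zeros. The bound $\cN(3,3)\leq5$ thus follows from the next statement.

\begin{prop}\label{prop:five}
Unless $f$ vanishes identically, it has at most five zeros in $(0,1)$, counted with multiplicity.
\end{prop}
\begin{proof}
Put $\lambda:=a(1-t)-bt$ and $\mu:=c(1-t)-dt$, so that
\[ t(1-t)U'=\lambda U,\qquad t(1-t)V'=\mu V,\qquad \lambda'\mu-\lambda\mu'=\Delta. \]
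By the last identity, $\lambda$ and $\mu$ have no common zero. Since $U,V>0$, every zero of $t(1-t)f'=\lambda U+\mu V$ lies in one of the disjoint, possibly empty, open intervals
\[ I:=\{t\in(0,1)\mid \lambda>0>\mu\},\qquad J:=\{t\in(0,1)\mid \lambda<0<\mu\}. \]
On $I\cup J$ define $h:=\log\bigl(-\lambda U/(\mu V)\bigr)$. Then $\lambda U+\mu V=\mu V(1-e^h)$, so $h$ and $f'$ have the same zeros with the same multiplicities. Moreover,
\[ h'=\frac{\lambda-\mu}{t(1-t)}+\frac{\Delta}{\lambda\mu}=\frac{K}{t(1-t)\lambda\mu},
\qquad\text{where}\quad K:=\lambda\mu(\lambda-\mu)+\Delta\,t(1-t). \]

Suppose that $f\not\equiv0$ has at least six zeros. Then $h$ has at least five zeros, all isolated. Both summands of $K$ are positive on $J$, so $h$ has at most one zero in $J$, and hence at least four in $I$. Thus $K\not\equiv0$, and $K$ has at least three roots in $I$. As $\deg K\leq3$, we conclude that
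\begin{center}
$K$ is a cubic whose three roots lie in $I$.
\end{center}

It follows that $h$ has only four zeros in $I$. The fifth lies in $J$, so $J$ is not empty. Each of the affine functions $\lambda$, $\mu$, $\lambda-\mu$ has opposite signs on $I$ and $J$. Therefore
\begin{center}
$\lambda\mu(\lambda-\mu)$ is a cubic whose three roots lie between $I$ and $J$.
\end{center}

All six roots are positive, and those of one cubic are all strictly smaller than those of the other. So the two products of roots differ. But the cubics differ by $\Delta\,t(1-t)$, so they have the same leading coefficient and the same constant term, and hence the same product of roots. This is a contradiction.
\end{proof}

The lower bound is due to Haas \cite{haas}. The following variant of his example can be checked by hand.

\begin{proof}[Proof that $\cN'(3,3)\geq5$]
Consider
\[ f_\eps(t):=\tfrac{21}{20}\,t^{1/2}(1-t)^{\eps}+\tfrac{19}{20}\,t^{-\eps}(1-t)^2-1, \]
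for which $\Delta=1+\eps^2$. The function $f_0$ extends continuously to $[0,1]$, and its values at $0,\frac14,\frac49,1$ are $-\frac1{20},\frac{19}{320},-\frac{11}{1620},\frac1{20}$. Fix a small $\delta>0$ such that $f_0$ has signs $-,+,-,+$ at $\delta,\frac14,\frac49,1-\delta$. For small $\eps>0$, the function $f_\eps$ has the same signs at these points. It also tends to $+\infty$ as $t\to0$ and to $-1$ as $t\to1$. So it has five distinct zeros, and these are simple by Proposition \ref{prop:five}.
\end{proof}

This completes the proof that $\cN'(3,3)=\cN(3,3)=5$.

\begin{proof}[Proof of Corollary \ref{cor:hex}]
Both polygons are triangles by Lemma \ref{lem:normal}. Suppose two edges are parallel, that is, one of $(a,b)$, $(c,d)$, $(a-c,b-d)$ is parallel to one of $(1,0)$, $(0,1)$, $(1,-1)$. Then one of $\lambda,\mu,\lambda-\mu$ is a constant multiple of $1-t$, $t$, or $1$. This factor does not change sign on $(0,1)$, so $I$ or $J$ is empty. Also, $K$ vanishes at $1$, vanishes at $0$, or has degree at most $2$. If $K\not\equiv0$ it thus has at most two roots in $(0,1)$, and if $K\equiv0$ then $h$ is constant. So $h$ has at most three isolated zeros, and $f$ has at most four.
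\end{proof}

\section{A Perturbation and a Recursion: Proving Parts (a) and (b)}\label{sec:ab}
The ideas behind the next two lemmata come from \cite[Lemma 2]{lrw}.

\begin{lemma}\label{lem:pert}
Let $g$ be an analytic function with at least $r$ isolated zeros on a one-dimensional analytic manifold. Then $g-\delta$ has at least $r$ simple zeros for all sufficiently small $\delta$ of a suitable sign.
\end{lemma}
\begin{proof}
Choose $r$ isolated zeros. Each has a punctured neighborhood on which the derivative of $g$ does not vanish. A zero where $g$ changes sign yields one simple zero of $g-\delta$ for either sign of $\delta$. Any other zero yields two for one of the signs. So the average over the two signs is at least $r$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $\ell_1,\ldots,\ell_n$ be affine functions that are positive on an open interval $T$, and let $P_1,\ldots,P_m$ be polynomials of degree less than $k$, where $k\geq1$. Then, for any real $a_{ij}$, the function $g:=\sum_{i=1}^mP_i\prod_{j=1}^n\ell_j^{a_{ij}}$ either vanishes identically or has fewer than $k(1+n+\cdots+n^{m-1})$ zeros in $T$.
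\end{lemma}
\begin{proof}
The case $m=1$ is clear. For $m>1$, divide so that all $a_{1j}=0$. The derivative of $P\prod\ell_j^{e_j}$ has the form $Q\prod\ell_j^{e_j-1}$ with $\deg Q\leq\deg P+n-1$. So $g^{(k)}$ has the same form as $g$, with $(m-1,kn)$ in place of $(m,k)$. If $g^{(k)}\equiv0$, then $g$ is a polynomial of degree less than $k$. Otherwise $g^{(k)}$ has fewer than $kn(1+\cdots+n^{m-2})$ zeros by induction, and $g$ has at most $k$ more.
\end{proof}

\begin{proof}[Proof of Part (b)]
By Descartes' Rule we may assume $n\geq2$. We may also assume that the curve $C:=Z_+(f_1,\ldots,f_{n-1})$ is not empty. After multiplication by monomials, $f_1,\ldots,f_{n-1}$ are affine functions of $y:=(x^{a_1},\ldots,x^{a_n})$ for some $a_1,\ldots,a_n\in\R^n$. By smoothness and the chain rule, these affine functions have independent linear parts, and the $a_j$ span a space of dimension $n$ or $n-1$. In particular, their common positive zeros $y$ form an open interval $\{(\ell_1(t),\ldots,\ell_n(t))\mid t\in T\}$ on a line.

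If the $a_j$ are independent, we take the $y_j$ as coordinates and apply Lemma \ref{lem:rec} to $f_n$, with $k=1$.

Otherwise there is a nontrivial relation $\sum w_ja_j=0$, unique up to scaling. The map $x\mapsto y$ then has image $\{\prod y_j^{w_j}=1\}$, and its fibers are curves of the form $\{(c_1s^{e_1},\ldots,c_ns^{e_n})\mid s>0\}$. So $C$ is the union of the fibers over the zeros of $\prod\ell_j^{w_j}-1$. This function is not identically zero, since $C$ is one-dimensional, so it has at most $n$ zeros by Lemma \ref{lem:rec}. By Descartes' Rule, $f_n$ has at most $m-1$ isolated zeros on each fiber, and $n(m-1)\leq n+\cdots+n^{m-1}$.

Finally, let $x^a$ be a monomial occurring in $f_n$, and apply Lemma \ref{lem:pert} to $f_n/x^a$ on $C$. For a suitable small $\delta$, the system $(f_1,\ldots,f_{n-1},f_n-\delta x^a)$ has the same supports as $F$, and at least as many non-degenerate roots as $F$ has isolated roots.
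\end{proof}

\begin{proof}[Proof of Part (a)]
If $\newt(f_1)$ is a triangle, then $Z_+(f_1)$ is smooth by Lemma \ref{lem:normal}. Part (b), with $n=2$, then bounds the number of isolated roots by both $2^m-2$ and $\cN'(3,m)$. Otherwise there are at most $2(m-1)\leq2^m-2$ isolated roots, and the system $\bigl((x-1)(x-2),\prod_{i=1}^{m-1}(y-i)\bigr)$ shows that $2(m-1)\leq\cN'(3,m)$.
\end{proof}

\section{Rolle's Theorem on an Algebraic Curve: Proving Part (c)}\label{sec:c}
As in \cite{lrw}, the area enters through the following special case of a classical result \cite{ber}.

\begin{bern}
Let $P$ be a convex lattice polygon, possibly degenerate, and let $k$ be a positive integer. Two bivariate polynomials with supports in $P$ and $kP$ have at most $k\,\area(P)$ isolated common zeros in $(\C^*)^2$.
\end{bern}

\begin{proof}[Proof of Part (c)]
Let $P:=\newt(p)$, and let $M$ be the number of terms of $p$.

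\medskip\noindent{\bf Reductions.}
If $f_1=0$ there are no isolated roots, because $Z_+(p)$ is smooth and the map $(x,y)\mapsto(S_1,S_2)$ is either a diffeomorphism or has fibers of positive dimension. If $f_1\neq0$ and $\newt(f_1)$ is not a triangle, Lemma \ref{lem:normal} gives the bound $2(M-1)$. This suffices: $M\leq D+1$ when $\area(P)=0$, and otherwise $M-1\leq\area(P)+1\leq2\area(P)$ by Pick's formula.

So we may assume that $f_1=x+y-1$, and that $S_1,S_2$ are monomial terms with positive coefficients. Dividing $p$ by a monomial, we may also assume that neither of its variables divides it.

Suppose there are at least $r$ isolated roots. By Lemma \ref{lem:pert}, a small change in one nonzero coefficient of $p$ yields $r$ non-degenerate roots. These persist under all small changes of the nonzero coefficients of $p$ and of the exponents of $S_1,S_2$. Choosing these data generically, we may assume the following.
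\begin{itemize}
\item The curve $p=0$ is nonsingular in $(\C^*)^2$, and the nonzero roots of $p(S_1,0)$ and $p(0,S_2)$ are simple (by Sard's Theorem).
\item $S_1,S_2$ are coordinates on $\R^2_+$, and $x$ is a constant multiple of $S_1^\alpha S_2^\beta$ with $\alpha,\beta$ linearly independent over $\Q$.
\end{itemize}
Let $\Gamma$ be the real curve $p=0$ in the $(S_1,S_2)$-plane, with the origin removed. It is smooth and crosses the axes transversally. Let $\Gamma^*$ be its part off the axes, and $\Gamma_+$ its part in $\R^2_+$. A local analytic parameter shows that an isolated zero of a polynomial on $\Gamma^*$ is also isolated on the complex curve, so Bernstein's Theorem applies to such zeros.

Put $p_i:=S_i\,\partial p/\partial S_i$. The vector field
\[ \xi:=p_2S_1\frac{\partial}{\partial S_1}-p_1S_2\frac{\partial}{\partial S_2} \]
is tangent to $\Gamma^*$ and does not vanish there. We have $\xi x=\lambda x$ and $\xi y=\mu y$, where $\lambda:=\alpha p_2-\beta p_1$ and $\mu$ is another linear combination of $p_1$ and $p_2$. Thus $\lambda$ and $\mu$ have supports in $P$, and
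\[ K:=\lambda\mu(\lambda-\mu)+\mu\,\xi\lambda-\lambda\,\xi\mu \]
has support in $3P$.

\medskip\noindent{\bf The zeros of $\lambda$.}
On $\Gamma^*$, these are the critical points of $|S_1|^\alpha|S_2|^\beta$. They are isolated. Otherwise $p$ would vanish along an arc $s\mapsto(c_1s^\beta,c_2s^{-\alpha})$, which is impossible because its terms become distinct powers of $s$ there. Let $v,v',v''$ be their numbers in the quadrants $(+,+)$, $(-,+)$, $(+,-)$. Exchanging $S_1$ and $S_2$ if necessary, we have $v'\leq v''$. Bernstein's Theorem then gives
\begin{equation}\label{eq:v}
v+2v'\leq\area(P).
\end{equation}

\noindent{\bf The components of $\Gamma_+$.}
We claim that the number $N$ of non-compact components of $\Gamma_+$ satisfies
\begin{equation}\label{eq:N}
N\leq D+v'.
\end{equation}
Let $H$ be the half-plane $S_2>0$. Given $k\geq1$ non-compact components of $\Gamma\cap H$, choose a circle in $H$ enclosing a point of each. Each of them meets the circle at least twice, and the circle is not contained in $\Gamma$, since none of them can contain a circle. So $k\leq D$ by B\'ezout's Theorem.

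The axis $S_1=0$ cuts each component of $\Gamma\cap H$ that it meets into arcs lying alternately to its right and to its left. Hence $N$ is at most $D$ plus the number of left arcs joining two crossing points. On such an arc, $|S_1|^\alpha S_2^\beta$ tends to $0$ at both ends or to $\infty$ at both ends, so the arc contains a zero of $\lambda$. This proves (\ref{eq:N}).

\medskip\noindent{\bf Two Rolle steps.}
Keep only the components of $\Gamma_+$ that contain one of our $r$ roots. These roots are simple zeros of $f_1$ on $\Gamma_+$, so $\xi f_1=\lambda x+\mu y$ has only isolated zeros on the components kept. It has at least $r-N$ of them, since Rolle's Theorem loses nothing on a closed curve. None of them is a zero of $\lambda$, because $\lambda=\mu=0$ would force $\xi=0$.

Now delete the zeros of $\lambda$. Every compact component contains one, so at most $N+v$ open arcs remain. On these arcs,
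\[ \xi\left(\frac{\lambda x+\mu y}{\lambda x}\right)=-\frac{yK}{\lambda^2x}. \]
Rolle's Theorem therefore yields at least $r-2N-v$ zeros of $K$. They are isolated, since each lies on an arc where the function being differentiated is not constant. By Bernstein's Theorem, (\ref{eq:N}), and (\ref{eq:v}),
\[ r\leq3\area(P)+v+2N\leq3\area(P)+v+2v'+2D\leq4\area(P)+2D.\qedhere \]
\end{proof}

\begin{rem}
The two Rolle steps cost $2N$, whereas \cite[Lemma 8]{lrw} charges only $N+1$ for the non-compact components. That lemma cannot be used as stated: the union of the parabolas $y=x^2$ and $y=x^2+1$ has no inflection points or vertical tangents, yet meets the line $y=2$ four times. Inequality (\ref{eq:N}) makes up the difference by using critical points forced into a neighboring quadrant. A similar device appears in \cite[Lemma 4.2]{ww}. \dia
\end{rem}

\begin{thebibliography}{LRW03}
\bibitem[Ber75]{ber} Bernstein, D.\ N., {\it ``The Number of Roots of a System of Equations,''} Funct.\ Anal.\ Appl.\ {\bf 9} (1975), pp.\ 183--185.

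\bibitem[ElH15]{elh} El Hilany, Boulos, {\it ``Counting Positive Intersection Points of a Trinomial and a $T$-nomial Curves via Grothendieck's Dessin d'Enfant,''} arXiv:1512.05688.

\bibitem[ET24]{et} El Hilany, Boulos and Tavenas, S\'ebastien, {\it ``Improved Fewnomial Upper Bounds from Wronskians and Dessins d'Enfant,''} arXiv:2409.01651.

\bibitem[Haa02]{haas} Haas, Bertrand, {\it ``A Simple Counterexample to Kouchnirenko's Conjecture,''} Beitr\"age Algebra Geom.\ {\bf 43} (2002), no.\ 1, pp.\ 1--8.

\bibitem[Kho91]{kho} Khovanskii, Askold G., {\it Fewnomials,} American Mathematical Society, Providence, 1991.

\bibitem[KPT15]{kpt} Koiran, Pascal; Portier, Natacha; and Tavenas, S\'ebastien, {\it ``A Wronskian Approach to the Real $\tau$-Conjecture,''} J.\ Symbolic Comput.\ {\bf 68} (2015), pp.\ 195--214.

\bibitem[LRW03]{lrw} Li, Tien-Yien; Rojas, J.\ Maurice; and Wang, Xiaoshen, {\it ``Counting Real Connected Components of Trinomial Curve Intersections and $m$-nomial Hypersurfaces,''} Discrete Comput.\ Geom.\ {\bf 30} (2003), pp.\ 379--414. Statements and numbering are cited from arXiv:math/0212178.

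\bibitem[MR23]{mr} M\"uller, Stefan and Regensburger, Georg, {\it ``Parametrized Systems of Generalized Polynomial Equations: First Applications to Fewnomials,''} arXiv:2304.05273.

\bibitem[WW26]{ww} Wang, Miao and Wang, Jie, {\it ``Positive Roots of Fewnomial Systems: Unified Lower and Upper Bounds, and a Sharp Bivariate Five-Monomial Bound,''} arXiv:2612.11382.
\end{thebibliography}

\end{document}
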